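\documentclass[aps,prd,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\non}{\nonumber}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cW}{{\cal W}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{On the absence of an Einstein frame for isolated systems in scale-invariant gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent Scale-invariant gravity is known to have Ricci-flat solutions with no image in the Einstein frame. We extend this result to asymptotically flat solutions, without assuming symmetry, stationarity or weak fields near the source. For $R^{2}$ gravity coupled to any number of scalar and gauge fields, we prove that the conformal factor, the scalars and the field strengths vanish identically in the exterior region. In vacuum, or in a collapse from a regular state, they vanish in the whole spacetime. For positive couplings no boundary condition on matter is needed; otherwise we ask that the scalars vanish at infinity. The main step is a unique continuation theorem that holds across every non-null hypersurface and requires neither analyticity nor pseudoconvexity. The result extends to $f(R)$ theories with $f'(0)=0$. When the square of the Weyl tensor and fermions are included, we show that decaying curvature and scalars still rule out an Einstein frame in every neighbourhood of spatial infinity.
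\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

\noindent Whether the Jordan frame (JF) and the Einstein frame (EF) describe the same physics is an old question, see e.g.\ \cite{magnano,flanagan,kuntz}. For scale-invariant gravity, Rinaldi \cite{rinaldi} gave a negative answer. In pure $R^{2}$ gravity, and in the scalar-tensor model of \cite{rv}, the conformal factor vanishes on the Ricci-flat solutions, so Minkowski space belongs to the JF only. He argued that this happens in every scale-invariant theory with an $R^{2}$ term, and suggested a connection with the zero-energy theorem of \cite{bhs}.

The solutions with vanishing conformal factor have since been examined closely. Linear perturbations of $R^{2}$ gravity around flat space do not propagate \cite{hell}. The same holds around any background with $R=0$ and to all orders, although the exact theory has three degrees of freedom nearby and cosmological solutions can cross $R=0$ \cite{barker}. Analogous degenerate solutions of $f(R)$ gravity are studied in \cite{casado}.

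These results do not tell us how many isolated systems are lost in the EF. An asymptotically flat metric need not be Ricci flat. Its conformal factor could be positive everywhere and vanish only at infinity, or it could be positive just around the source. The exact results that we know of on this point concern static solutions. These have $R=0$ in vacuum quadratic gravity \cite{nelson,lpps,kehagias}, and in the model of \cite{rv} they keep a combination of $R$ and $\phi^{2}$ constant \cite{boudet}. With spherical symmetry there is a no-hair theorem \cite{sultana}, and the charged solutions found in \cite{kehagias} are never asymptotically flat. The difficulty of matching massive sources to flat asymptotics in quadratic gravity was noticed much earlier \cite{sexl,folomeshkin}.

In this note we remove all symmetry assumptions. For $R^{2}$ gravity with scalar and gauge fields, we prove that asymptotic flatness forces the conformal factor to vanish identically in the exterior region, together with the scalars and the field strengths (Theorem 1). Thus the degeneracy found in \cite{rinaldi} for Ricci-flat metrics affects the whole asymptotically flat sector, and no point of the exterior has an EF. For the general theory, with the Weyl term and fermions, we prove that near spatial infinity the squared conformal factor either vanishes identically or takes negative values (Theorem 3).

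The note is organised as follows. In Sec.\ \ref{sec2} we define the models. In Sec.\ \ref{sec3} we state Theorem 1 and prove it at large distance and in vacuum. In Sec.\ \ref{sec4} we complete the proof by unique continuation. We treat $f(R)$ gravity in Sec.\ \ref{sec5} and the general scale-invariant theory in Sec.\ \ref{sec6}. In Sec.\ \ref{sec7} we discuss the energy and the limits of the results.

%%%%%%%%%%%%%%%%%%%%%%
\section{Scale-invariant gravity in the two frames}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%

\noindent Spacetime is four-dimensional and connected, the signature is $(-+++)$, and all fields are smooth. The JF Lagrangian is
\bea\label{LJ}
{\cal L}_{J}&=&\sqrt{|g|}\left[\frac12 f(R,\phi)-\frac12 D_{\mu}\phi\cdot D^{\mu}\phi-\frac14 Y_{\mu\nu}\cdot Y^{\mu\nu}\right]+{\cal L}_{W}\,,\\\label{fsi}
\frac12 f&=&{\alpha\over 36}R^{2}+{\xi(\phi)\over 6}R-V(\phi)\,,\qquad \alpha\neq0\,.
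\eea
Here $\phi$ is a multiplet of real scalars in an orthogonal representation of a compact gauge group, $D_{\mu}$ is the gauge covariant derivative and $Y_{\mu\nu}$ is the field strength. The functions $\xi$ and $V$ are invariant homogeneous polynomials of degree two and four. The density ${\cal L}_{W}$ contains any further terms that are invariant under local Weyl rescalings, such as the square of the Weyl tensor and massless fermions with gauge and Yukawa couplings. We call the model \emph{minimal} when ${\cal L}_{W}=0$. Both scale-invariant models analysed in \cite{rinaldi} are minimal.

The EF metric is $\tilde g_{\mu\nu}=\Omega^{2}g_{\mu\nu}$, where
\be\label{conf}
M^{2}\Omega^{2}=F\equiv{\partial f\over\partial R}={\alpha R\over 9}+{\xi(\phi)\over 3}
\ee
and $M$ is an arbitrary mass. A solution has an EF precisely where $F>0$.

Until Sec.\ \ref{sec6} we set ${\cal L}_{W}=0$. Besides the Yang-Mills equations, we then have
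\bea\label{eom}
&&FR_{\mu\nu}-\frac12 f g_{\mu\nu}-\nabla_{\mu}\nabla_{\nu}F+g_{\mu\nu}\square F=T_{\mu\nu}\,,\qquad D^{2}\phi=-\frac12{\partial f\over\partial\phi}\,,\\\non
&&T_{\mu\nu}=D_{\mu}\phi\cdot D_{\nu}\phi+Y_{\mu\lambda}\cdot Y_{\nu}{}^{\lambda}-g_{\mu\nu}\left(\frac12 D_{\lambda}\phi\cdot D^{\lambda}\phi+\frac14 Y_{\lambda\sigma}\cdot Y^{\lambda\sigma}\right).
\eea
We need three consequences of these equations. First, for any null vector $k$,
\be\label{null}
k^{\mu}k^{\nu}\nabla_{\mu}\nabla_{\nu}F=F R_{\mu\nu}k^{\mu}k^{\nu}-T(k,k)\,,\qquad T(k,k)\geq0\,.
\ee
The scalar and gauge contributions to $T(k,k)$ are separately non-negative. Second, for a unit timelike vector $n$ and $h^{\mu\nu}=g^{\mu\nu}+n^{\mu}n^{\nu}$,
\be\label{ham}
{\alpha\over36}R^{2}+V(\phi)+T(n,n)=F\,G_{\mu\nu}n^{\mu}n^{\nu}-h^{\mu\nu}\nabla_{\mu}\nabla_{\nu}F\,,\qquad T(n,n)\geq0\,.
\ee
Third, the Yang-Mills equations and the identity $\partial_{\phi}f(R,0)=0$ give
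\be\label{div}
\nabla^{\mu}T_{\mu\nu}=D^{2}\phi\cdot D_{\nu}\phi\,,\qquad D^{2}\phi={\cal M}\phi\,,
\ee
where, on a given solution, ${\cal M}$ is a smooth matrix-valued function.

Suppose that $F$ vanishes on an open set. By \eqref{null}, $T(k,k)=0$ there for all null $k$. Hence $D_{\mu}\phi=0$, and the Yang-Mills stress tensor is proportional to $g_{\mu\nu}$. Being traceless, it vanishes, and so does $Y_{\mu\nu}$. We define the \emph{degenerate set} $\cZ$ as the largest open set on which $F=0$ and $\phi=0$. On $\cZ$ we also have $Y_{\mu\nu}=0$ and, by \eqref{conf}, $R=0$.

Below, $c$ and $C$ denote positive constants that may depend on the solution and change from line to line.

%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotically flat solutions}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{The far zone and the exterior}\label{sec3a}

\noindent We call the metric \emph{asymptotically flat} if spacetime contains a region with coordinates $(t,\vec x)$, where $t\in\mathbb{R}$ and $r=|\vec x|>r_{0}$, with two properties.
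\begin{itemize}
\item[(a)] As $r\to\infty$, uniformly in $t$, we have $g_{\mu\nu}\to\eta_{\mu\nu}$ and $R_{\mu\nu}\to0$, while $\partial_{\lambda}g_{\mu\nu}$ stays bounded.
\item[(b)] Distant light rays are weakly scattered. Namely, through every point $p$ with large radius $r_{p}$ there pass four complete null geodesics $\gamma(s)$, with affine parameter $s$ and $\gamma(0)=p$. Their tangents at $p$ form a matrix whose inverse is bounded by $C$, and
\be\label{rays}
r(\gamma(s))\geq c\,(r_{p}+|s|)\,,\qquad |R_{\mu\nu}\dot\gamma^{\mu}\dot\gamma^{\nu}|\leq C\,(r_{p}+|s|)^{-2-\epsilon}\,,
\ee
with $c$, $C$ and $\epsilon>0$ independent of $p$.
\end{itemize}

Property (b) follows from (a) and the usual fall-off
\be\label{falloff}
\partial_{\lambda}g_{\mu\nu}=O(r^{-1-\epsilon})\,,\qquad R_{\mu\nu}=O(r^{-2-\epsilon})\,,
\ee
uniform in $t$. To see this, take a Euclidean orthonormal triad $\vec e_{r},\vec e_{1},\vec e_{2}$ at $p$, and shoot the rays with spatial velocities $\vec v=\pm\vec e_{1}$, $\vec e_{2}$ and $(\vec e_{r}+\sqrt3\,\vec e_{1})/2$. The four tangents are uniformly independent, and the straight lines satisfy $|\vec x_{p}+s\vec v|\geq(r_{p}+|s|)/2$. As long as $r(\gamma(s))\geq(r_{p}+|s|)/4$ and $|\dot\gamma^{\mu}|\leq2$, the geodesic equation gives $|\dot\gamma^{\mu}(s)-\dot\gamma^{\mu}(0)|\leq Cr_{p}^{-\epsilon}$. The ray then stays within $Cr_{p}^{-\epsilon}|s|$ of the straight line. For large $r_{p}$ this improves both assumed bounds, so they hold for all $s$, and \eqref{rays} follows.

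The \emph{far zone} is $\cU=\{r>r_{1}\}$, with $r_{1}$ sufficiently large. Consider the smooth timelike curves with both end points in $\cU$. The \emph{exterior} $\cE$ is the union of those that can be smoothly deformed, through curves of the same kind, into a curve contained in $\cU$. It is the region that distant observers can explore by sending a probe gradually deeper and always getting it back. This is the timelike envelope of quantum field theory \cite{borchers,sw}, with end points free to move in $\cU$.

For example, let the far zone extend to a region $\mathbb{R}\times\Sigma$, with $\Sigma$ connected. Suppose that, over each compact subset of $\Sigma$ and uniformly in $t$, the metric is bounded and $g_{tt}\leq-c$. A round trip from the far zone to any point of $\Sigma$ is timelike if it is travelled slowly, and shortening it gives the required deformation. Hence $\mathbb{R}\times\Sigma\subset\cE$. This covers the outside of a static black hole and time-dependent objects without horizon or ergoregion. For the Kerr metric, one lets the probe follow the frame dragging and reaches every point outside the event horizon.

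We speak of \emph{collapse from a regular state} when these bounds are only required for $t<0$, the slices with $t<0$ are spacelike Cauchy surfaces, and the part of $\Sigma$ outside the far zone is compact. The round trips then have bounded duration, so $\cE$ contains all sufficiently early slices.

\medskip
\noindent{\bf Theorem 1.} {\it Consider a solution of a minimal model with an asymptotically flat metric. Assume one of the following:
\begin{itemize}
\item[(i)] $\phi\to0$ as $r\to\infty$, uniformly in $t$, with arbitrary couplings;
\item[(ii)] $\alpha>0$, $\xi(\phi)\geq0$, and $V(\phi)>0$ for $\phi\neq0$, with no condition on matter at infinity.
\end{itemize}
Then $\Omega$, $R$, $\phi$ and $Y_{\mu\nu}$ vanish identically in the exterior $\cE$. They vanish in the whole spacetime if there is no matter, or if $\cE$ contains a smooth spacelike Cauchy surface.}
\medskip

Conversely, any metric with $R=0$ solves \eqref{eom} when $\phi=0$ and $Y_{\mu\nu}=0$. The theorem therefore classifies the asymptotically flat exteriors. Case (ii) includes the model of \cite{rv} with positive couplings. The proof occupies the rest of this section and Secs.\ \ref{sec4a} and \ref{sec4b}.

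\subsection{The conformal factor in the far zone}\label{sec3b}

\noindent We first show that $\cU\subset\cZ$. We read \eqref{null} as an ordinary differential equation along geodesics, as is done for static potentials in Riemannian geometry \cite{fm,mt}. Here the equation has a source, of which we know only the sign.

In both cases (i) and (ii), $F$ is bounded from below at large $r$. Along one of the rays in (b), we have
\be
F''=qF-T(\dot\gamma,\dot\gamma)\,,\qquad q=R_{\mu\nu}\dot\gamma^{\mu}\dot\gamma^{\nu}\,,
\ee
where a prime denotes $d/ds$. For large $r_{p}$, eq.\ \eqref{rays} gives $\int_{0}^{\infty}s|q|\,ds\leq1/4$. By iteration, the equation
\be
w(s)=1+\int_{s}^{\infty}(\sigma-s)\,q(\sigma)\,w(\sigma)\,d\sigma
\ee
then has a solution on $s\geq0$, with
\be
w''=qw\,,\qquad \frac23\leq w\leq\frac43\,,\qquad \left|{w'(0)\over w(0)}\right|\leq2\int_{0}^{\infty}|q|\,ds\,.
\ee
The function $J=w^{2}(F/w)'$ satisfies $J'=-w\,T(\dot\gamma,\dot\gamma)\leq0$. If $J(0)$ were negative, $F/w$ would decrease at least linearly and $F$ would not be bounded from below. Thus $J(0)\geq0$, which gives
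\be
F'(0)\geq-2|F(p)|\int_{0}^{\infty}|q|\,ds\geq-Cr_{p}^{-1-\epsilon}|F(p)|\,.
\ee
The same argument on the half-line $s\leq0$ bounds $F'(0)$ from above. Using all four rays through $p$, we obtain
\be\label{grad}
|\partial_{\mu}F|\leq C\,r^{-1-\epsilon}\,|F|\qquad\mbox{in }\cU\,.
\ee

Since $\cU$ is connected, Gronwall's inequality shows that $F$ vanishes either everywhere or nowhere in $\cU$. Suppose that it vanishes nowhere. We integrate \eqref{grad} radially, starting from the compact set $|t|\leq1$, $r=2r_{1}$. As $r^{-1-\epsilon}$ is integrable, we find
\be\label{slab}
c\leq|F|\leq C\,,\qquad |\partial_{\mu}F|\leq Cr^{-1-\epsilon}\qquad\mbox{for }|t|\leq1\,,\ r\geq2r_{1}\,.
\ee
In case (i) this is impossible, because $F\to0$.

In case (ii), the left-hand side of \eqref{ham} is at least $c(R^{2}+|\phi|^{4})$, and $F^{2}\leq C(R^{2}+|\phi|^{4})$. So it is bounded away from zero on the slab \eqref{slab}. Take $n$ normal to the slices of constant $t$. We integrate \eqref{ham} against a fixed non-negative bump function supported in the slab, and translate the bump to $r=\infty$. The first term on the right tends to zero by (a). The second also does, after one integration by parts, since $\partial_{\mu}F\to0$ and $\partial_{\lambda}g_{\mu\nu}$ is bounded. This is again a contradiction.

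Hence $F=0$ in $\cU$, and so $D_{\mu}\phi=0$ and $Y_{\mu\nu}=0$ there. In case (i), $|\phi|$ is constant and tends to zero. In case (ii), eq.\ \eqref{ham} gives $V(\phi)=0$. Either way $\phi=0$, so $\cU\subset\cZ$.

\subsection{Pure quadratic gravity}\label{sec3c}

\noindent Without matter the proof ends quickly, because \eqref{null} is homogeneous. Then $F$ vanishes along every null geodesic that meets $\cZ$. If a point lies on such a geodesic, so do all nearby points, and the point belongs to $\cZ$. Any two points of a connected spacetime can be joined by a broken null geodesic. Since $\cZ$ is not empty, it is the whole spacetime.

Thus every asymptotically flat vacuum solution of $R^{2}$ gravity has $R=0$ everywhere, including behind horizons. With matter this argument fails, since $T(k,k)$ could switch on as the ray moves inwards.

%%%%%%%%%%%%%%%%%%%%%%
\section{Solutions with matter}\label{sec4}
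%%%%%%%%%%%%%%%%%%%%%%

\subsection{Unique continuation}\label{sec4a}

\noindent A solution of a wave equation with smooth coefficients can vanish on just one side of a timelike hypersurface \cite{ab}. To exclude this one normally assumes pseudoconvexity, which fails on trapped light rays, or analyticity in time \cite{tataru}. Neither is needed here, because eqs.\ \eqref{eom} overdetermine the fields near $\cZ$.

\medskip
\noindent{\bf Theorem 2.} {\it Consider any solution of a minimal model, and a smooth hypersurface that is timelike or spacelike at a point $p$. If $F$ and $\phi$ vanish on one side of it near $p$, then $p\in\cZ$.}
\medskip

\noindent{\bf Proof.} Choose coordinates $y^{\mu}$ centred at $p$, such that the side contained in $\cZ$ is $y^{1}<0$. As in Holmgren's theorem, we bend the hypersurface by setting
\be
x=y^{1}+|y|^{2}\,,
\ee
where $|y|$ is the Euclidean norm. We work in a fixed small chart in which $\nabla x$ is nowhere null. The fields $F$, $\phi$, $Y_{\mu\nu}$ are supported in $x\geq|y|^{2}$. For small $\delta>0$, the part of their support with $x\leq\delta$ is therefore compact, and $0\leq x\leq\delta$ on it.

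Choose an orthonormal frame $e_{0},\dots,e_{3}$ with $\nabla x=\kappa e_{0}$ if $\nabla x$ is timelike, and $\nabla x=\kappa e_{3}$ if it is spacelike. The function $\kappa$ is bounded away from zero. Let $E_{i}$ and $B_{i}$ be the electric and magnetic parts of $Y_{\mu\nu}$ in this frame. The energy density
\be
\rho=T(e_{0},e_{0})=\frac12\sum_{i=0}^{3}|D_{i}\phi|^{2}+\frac12\left(|E|^{2}+|B|^{2}\right)
\ee
bounds all frame components of $T_{\mu\nu}$. We write
\be
I_{m}[X]=\int_{x<\delta}(\delta-x)^{m}\,X\,\sqrt{|g|}\,d^{4}y\,,
\ee
and we will prove that $I_{3}[\rho]\leq CI_{4}[\rho]$. All constants are independent of $\delta$. No boundary terms arise below, thanks to the weights and to the compact support.

\emph{Step 1: $F$ and $\phi$.} Fill a neighbourhood of $p$ with a congruence of null geodesics transverse to the level sets of $x$, and use $x$ as the parameter along them. Eq.\ \eqref{null} becomes a linear second-order equation for $F$, with bounded coefficients, a source bounded by $C\rho$, and zero data at $x=0$. Also $\phi=0$ at $x=0$. Along each geodesic, Duhamel's formula and the Cauchy-Schwarz inequality give
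\be\label{duh}
|F(x)|\leq C\int_{0}^{x}(x-x')\,\rho\,dx'\,,\qquad |\phi(x)|^{2}\leq C\,x\int_{0}^{x}\rho\,dx'\,.
\ee
We integrate over the congruence and exchange the order of the integrals in $x$ and $x'$. The result is
\be\label{s1}
I_{2}[\,|F|\,]\leq CI_{4}[\rho]\,,\qquad I_{4}[\,|\phi|^{2}]\leq CI_{4}[\rho]\,.
\ee

\emph{Step 2: the normal component of $T_{\mu\nu}$.} We integrate the divergence of $(\delta-x)^{4}\,T_{\mu\nu}\nabla^{\nu}x$ over $x<\delta$. With \eqref{div} and \eqref{s1}, we find
\be\label{s2}
4I_{3}[T(\nabla x,\nabla x)]=I_{4}\left[T^{\mu\nu}\nabla_{\mu}\nabla_{\nu}x+({\cal M}\phi)\cdot D_{\nu}\phi\,\nabla^{\nu}x\right]\leq CI_{4}[\rho+|\phi|^{2}]\leq CI_{4}[\rho]\,.
\ee
If the hypersurface is spacelike, then $T(\nabla x,\nabla x)=\kappa^{2}\rho$ and this is the required bound.

\emph{Step 3: the tangential null components.} Let the hypersurface be timelike, and let $\ell$ be one of the four null fields $\kappa(e_{0}\pm e_{1})$, $\kappa(e_{0}\pm e_{2})$. We use \eqref{null} with $k=\ell$ and integrate by parts twice. Since $\ell^{\mu}\partial_{\mu}x=0$, the weight is differentiated only once:
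\be\label{s3}
I_{3}[T(\ell,\ell)]=I_{3}\left[F\left(R_{\mu\nu}\ell^{\mu}\ell^{\nu}-\nabla_{\mu}\nabla_{\nu}(\ell^{\mu}\ell^{\nu})\right)\right]+3I_{2}\left[F\,\partial_{\mu}x\,\nabla_{\nu}(\ell^{\mu}\ell^{\nu})\right]\leq CI_{2}[\,|F|\,]\leq CI_{4}[\rho]\,.
\ee
The components in \eqref{s2} and \eqref{s3} together control the energy density. Indeed, in the frame $e_{i}$,
\bea\non
{1\over\kappa^{2}}\Big[T(\nabla x,\nabla x)+\sum_{\ell}T(\ell,\ell)\Big]&=&4T_{00}+2T_{11}+2T_{22}+T_{33}\\\non
&=&\frac92|D_{0}\phi|^{2}+\frac32\left(|D_{1}\phi|^{2}+|D_{2}\phi|^{2}\right)+\frac12|D_{3}\phi|^{2}\\\label{coer}
&&+\,\frac52\left(|E|^{2}+|B|^{2}\right)+|E_{3}|^{2}+|B_{3}|^{2}\;\geq\;\rho\,.
\eea

For both kinds of hypersurface we have thus shown that
\be
I_{3}[\rho]\leq CI_{4}[\rho]\leq C\delta\,I_{3}[\rho]\,.
\ee
For small $\delta$ this forces $\rho=0$ in $x<\delta$, which is a neighbourhood of $p$. By \eqref{duh}, $F$ and $\phi$ vanish there too.\done

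\subsection{End of the proof of Theorem 1}\label{sec4b}

\noindent We now spread $\cZ$ from $\cU$ to $\cE$, with the deformation argument used for the timelike tube theorem \cite{sw}. Let $\gamma_{\tau}$, $0\leq\tau\leq1$, be a smooth family of timelike curves with end points in $\cU$, and let $\gamma_{0}\subset\cU$. The set of $\tau$ with $\gamma_{\tau}\subset\cZ$ is open and contains $0$. It is enough to show that it is closed.

Let $\gamma$ be the curve at a limit point of this set. Introduce coordinates $(s,\vec z)$ in a tube around it, with $\gamma$ at $\vec z=0$. If $\gamma$ meets itself, we pull the solution back to an immersed tube. Choose $s_{-}<s_{+}$ so close to the two ends that the part of $\gamma$ outside $(s_{-},s_{+})$ lies in $\cU$. Then choose $d>0$ so small that:
\begin{itemize}
\item the two balls $s=s_{\pm}$, $|\vec z|\leq2d$ lie in $\cU$;
\item the vector $\partial_{s}+v^{i}\partial_{z^{i}}$ is timelike for $|\vec v|\leq d$, $|\vec z|\leq2d$ and $s_{-}\leq s\leq s_{+}$.
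\end{itemize}
Over $[s_{-},s_{+}]$, a nearby curve $\gamma_{\tau}\subset\cZ$ is a graph $\vec z=\vec\zeta(s)$, with $|\vec\zeta|<d$ and $|\vec\zeta\,'|<d$. Consider the tubes
\be
{\cal T}_{\sigma}=\{\,s_{-}\leq s\leq s_{+}\,,\ |\vec z-\vec\zeta(s)|<\sigma\,\}\,,\qquad 0<\sigma\leq d\,.
\ee
The thin ones lie in $\cZ$. The lateral boundary of each is timelike, because it is tangent to $\partial_{s}+\zeta'^{i}\partial_{z^{i}}$. If ${\cal T}_{\sigma}\subset\cZ$, its compact closure is then in $\cZ$ by Theorem 2, and so is a slightly wider tube. It follows that ${\cal T}_{d}\subset\cZ$. This tube contains the rest of $\gamma$, which proves that $\cE\subset\cZ$.

Finally, suppose that $\cE$ contains a smooth spacelike Cauchy surface. On a globally hyperbolic spacetime, a solution of a homogeneous linear wave equation with smooth coefficients and zero Cauchy data vanishes \cite{bgp}. Applied to $D^{2}\phi={\cal M}\phi$, this gives $\phi=0$ everywhere. The source-free Yang-Mills equations and the Bianchi identity then give an equation of the same type for $Y_{\mu\nu}$, with coefficients evaluated on the solution. So $Y_{\mu\nu}=0$ everywhere, and Sec.\ \ref{sec3c} applies.\done

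The statement about $\cE$ remains true if we add a smooth, neutral and separately conserved perfect fluid, whose pressure lies between zero and its energy density. Its stress tensor obeys the dominant energy condition and the inequality in \eqref{coer}, and it vanishes if all its null components do. These are the only properties that the proof uses. The fluid must therefore vanish in $\cE$, so these models have no asymptotically flat stars made of it, whether static or pulsating.

\subsection{Null fronts}

\noindent Theorem 2 is sharp, as it fails for null hypersurfaces. Take $\alpha>0$, $\phi=0$, an abelian potential ${\cal A}(u)\,dy$, and
\be
ds^{2}={-2\,du\,dv+\left(2\beta''z^{3}+Pz^{4}\right)du^{2}+dy^{2}+dz^{2}\over\omega^{2}}\,,\qquad \omega=1+\beta(u)z>0\,,\qquad P=\frac12(\beta^{2})''\,.
\ee
This is a wave of the Siklos type \cite{siklos}, except that the curvature radius depends on $u$. One finds $R=-12\beta^{2}$, so $F=-4\alpha\beta^{2}/3$ and $\square F=0$. The non-zero components of the traceless Ricci tensor $S_{\mu\nu}$ and of the Hessian of $F$ are
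\bea\non
&&S_{uu}=-{4\beta''z+6Pz^{2}+2P\beta z^{3}\over\omega}\,,\qquad S_{uz}={2\beta'\over\omega}\,,\\
&&\nabla_{u}\nabla_{u}F=F''+{2F'\beta'z\over\omega}\,,\qquad \nabla_{u}\nabla_{z}F={F'\beta\over\omega}\,.
\eea
The left-hand side of the metric equation \eqref{eom} is $FS_{\mu\nu}-\nabla_{\mu}\nabla_{\nu}F$. Its only non-zero component is the $uu$ one, which equals $8\alpha P\omega^{2}/3$. Maxwell's equations hold identically, and the only non-zero component of $T_{\mu\nu}$ is $T_{uu}=\omega^{2}{\cal A}'^{2}$. All the equations thus reduce to
\be
{\cal A}'^{2}={4\alpha\over3}(\beta^{2})''\,.
\ee
Set $\beta=0$ for $u\leq0$ and $\beta=e^{-1/u}$ for $0<u<1$. In the second range $(\beta^{2})''=4(1-u)u^{-4}e^{-2/u}$, so ${\cal A}$ can be chosen smooth for all $u<1$. The solution is empty Minkowski space for $u\leq0$ and has $F\neq0$ for $u>0$.

%%%%%%%%%%%%%%%%%%%%%%
\section{The $f(R)$ case}\label{sec5}
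%%%%%%%%%%%%%%%%%%%%%%

\noindent The proofs of Theorem 2, and of the inclusion $\cE\subset\cZ$ in case (i), used the form \eqref{fsi} only through
\be
\partial_{R}f(0,0)=0\,,\qquad \partial_{\phi}f(R,0)=0\,.
\ee
The first condition makes $F$ vanish at infinity, and the second gives \eqref{div}. The vanishing of $F$, $\phi$ and $Y_{\mu\nu}$ therefore follows for any smooth gauge-invariant $f(R,\phi)$ with these properties, whether or not it is scale-invariant.

In particular, consider vacuum $f(R)$ gravity with $f'(0)=0$. Every asymptotically flat solution has $f'(R)=0$ in the whole spacetime, and then $f(R)=0$ by \eqref{eom}. If the zero of $f'$ is isolated, we get $R=0$ by continuity. The degenerate solutions discussed in \cite{rinaldi,casado} are then the only asymptotically flat ones.

If instead $f'(0)\neq0$, the function $F$ has the sign of $f'(0)$ at large distance. We conclude that an asymptotically flat vacuum solution of $f(R)$ gravity has an EF near infinity if and only if $f'(0)>0$.

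%%%%%%%%%%%%%%%%%%%%%%
\section{The general scale-invariant case}\label{sec6}
%%%%%%%%%%%%%%%%%%%%%%

\noindent When ${\cal L}_{W}\neq0$, the Bach tensor and the fermions spoil the sign in \eqref{null}, and we need a different argument. Consider the variation $\delta g_{\mu\nu}=2\sigma g_{\mu\nu}$, $\delta\phi=-\sigma\phi$, where $\sigma$ has compact support and the other fields transform with their Weyl weights. Since $\delta R=-2\sigma R-6\square\sigma$, the action changes by $-\int\sqrt{|g|}\,K\,\square\sigma$, with $K$ given below. Every solution therefore satisfies
\be\label{kernel}
\square K=0\,,\qquad K=3F+\frac12|\phi|^{2}\,.
\ee
This is the known conservation law of the dilatation current \cite{fhr,boudet}. An EF requires $K>0$, and we now show that a positive solution of \eqref{kernel} cannot decay fast enough.

Here we describe asymptotic flatness with a double null foliation, as is customary for radiating spacetimes \cite{kn}. We only need the region at spacelike separation from a large ball. We assume that spacetime contains a wedge
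\be
\cW(a_{0})=\{a>a_{0}\,,\ b>a_{0}\}\times S^{2}\,,\qquad a_{0}>0\,,
\ee
where the coordinates $a$ and $b$ have null gradients. In this section $r=(a+b)/2$. We require that, uniformly as $r\to\infty$,
\be\label{wedge}
N\equiv\nabla_{\mu}a\nabla^{\mu}b\to2\,,\qquad r\,\square a\to2\,,\qquad r\,\square b\to2\,,
\ee
and that the spheres of constant $a$ and $b$ have area $O(r^{2})$. In flat space $a=r-t$ and $b=r+t$, and for the Schwarzschild metric $r$ is the tortoise coordinate. Nothing is assumed on the shear of the null hypersurfaces, so gravitational radiation is allowed.

\medskip
\noindent{\bf Theorem 3.} {\it Consider a solution of \eqref{LJ}, \eqref{fsi}, with any ${\cal L}_{W}$ and any signs of the couplings. Suppose that it contains such a wedge, in which $|R|+|\phi|^{2}=O(r^{-1-\epsilon})$ for some $\epsilon>0$. Then, for every sufficiently large $a_{1}$, either $F$ and $\phi$ vanish identically in $\cW(a_{1})$, or $F$ is negative somewhere in $\cW(a_{1})$. In particular, none of these wedges can be mapped to the EF.}
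\medskip

\noindent{\bf Proof.} We use the test function method \cite{mp}. For functions $A(a)$ and $B(b)$, the relations $\nabla a\cdot\nabla r=\nabla b\cdot\nabla r=\nabla r\cdot\nabla r=N/2$ give
\be\label{box}
\square\left({AB\over r}\right)={2N\over r}A'B'+{r\square a-N\over r^{2}}A'B+{r\square b-N\over r^{2}}AB'+{N-r\square r\over r^{3}}AB\,.
\ee
Fix $0<\nu<\min(1,\epsilon/2)$ and $a_{1}>a_{0}$. Define the $C^{2}$ function
\be
A(a)={(a-a_{1})^{3}\over(1+a-a_{1})^{3-\nu}}\quad\mbox{for }a>a_{1}\,,\qquad A(a)=0\quad\mbox{for }a\leq a_{1}\,,
\ee
and let $\psi=A(a)A(b)/r$. For $a>a_{1}$ we have $A'/A\geq\nu/(a-a_{1})$, so $A\leq2rA'/\nu$. By \eqref{wedge}, the last three terms in \eqref{box} are then negligible with respect to the first as $r\to\infty$, uniformly in $a_{1}$. Since $r>a_{1}$ in $\cW(a_{1})$, for large $a_{1}$ we obtain
\be\label{pos}
\square\psi\geq{A'(a)A'(b)\over r}>0\qquad\mbox{in }\cW(a_{1})\,.
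\ee

Let $\chi\geq0$ be a smooth function, equal to one below $1$ and to zero above $2$. Set $A_{L}(a)=A(a)\chi(a/L)$ and $\psi_{L}=A_{L}(a)A_{L}(b)/r$. This function has compact support, so \eqref{kernel} gives
\be\label{green}
\int K\,\square\psi_{L}\,d{\rm vol}=0\,.
\ee
Where $a,b\leq L$ we have $\psi_{L}=\psi$. On the rest of the support $L/2\leq r\leq2L$, and \eqref{box} implies
\be
|\square\psi_{L}|\leq{C\over L}\,Q(a)\,Q(b)\,,\qquad Q=|A_{L}'|+{A_{L}\over L}\,,\qquad \int Q(a)\,da\leq CL^{\nu}\,.
\ee
There we also have $|K|\leq CL^{-1-\epsilon}$. The volume element is $N^{-1}da\,db$ times the area element, so the integration over the spheres contributes at most $CL^{2}$. This part of \eqref{green} is therefore $O(L^{2\nu-\epsilon})$, and
\be
\lim_{L\to\infty}\int_{a_{1}<a,b\leq L}K\,\square\psi\,d{\rm vol}=0\,.
\ee
By \eqref{pos}, $K$ either vanishes identically or takes both signs in $\cW(a_{1})$. The claim follows from $3F=K-|\phi|^{2}/2$.\done

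Without scalars $K=\alpha R/3$. In gravity with the $R^{2}$ and Weyl terms, the Ricci scalar must then vanish identically or change sign in every distant wedge. This is a time-dependent counterpart of the static results of \cite{nelson,lpps}. The argument cannot reach $\epsilon=0$, as the flat-space solution $K=1/r$ of \eqref{kernel} shows.

%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}\label{sec7}
%%%%%%%%%%%%%%%%%%%%%%

\noindent We have proved that, in the minimal models, the exterior of an isolated system carries no matter and has $\Omega=0$. In particular, an asymptotically flat black hole has neither scalar nor gauge hair, even if it rotates or evolves. The degrees of freedom found in \cite{barker} at $R\neq0$ cannot be excited without violating asymptotic flatness as defined in Sec.\ \ref{sec3a}. The only equation left for the exterior metric is $R=0$.

This also clarifies the connection with the energy proposed in \cite{rinaldi}. In a minimal model, the Noether charge of a vector field $\zeta^{\mu}$ is built from $F\nabla^{[\mu}\zeta^{\nu]}+2\zeta^{[\mu}\nabla^{\nu]}F$ and from a term linear in $Y_{\mu\nu}$ \cite{iw,kehagias}. By Theorem 1 it vanishes on every two-surface in $\cE$, and not only at infinity. So does the Wald entropy of any horizon section on the boundary of $\cE$. The vanishing of the charges and the loss of the EF thus both follow from $F=0$, which is itself forced by asymptotic flatness.

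Some hypothesis on the scalars is necessary, so the general claim of \cite{rinaldi} needs a qualification. Suppose that $V$ has a flat direction, namely $V(\phi_{0})=0$ and $\partial_{\phi}V(\phi_{0})=0$, with $\xi(\phi_{0})>0$. Then Minkowski space with $\phi=\phi_{0}$ is a solution with $F>0$, and it exists in both frames. This is the familiar vacuum with spontaneously broken scale invariance \cite{sz,fhr}. It violates both (i) and (ii), as well as the decay assumed in Theorem 3.

Three questions remain open. First, we derived property (b) from the fall-off \eqref{falloff}, which excludes gravitational waves of order $1/r$. For radiating metrics, Theorem 1 applies only once (b) has been checked, while Theorem 3 has no such restriction. Second, Theorem 1 does not exclude matter behind the horizon of an eternal black hole, and we do not know whether a null front can sit on such a horizon. Third, with the Weyl term we have ruled out an EF near spatial infinity, but we have not shown that $F$ vanishes identically.

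%%%%%%%%%%%%%%%%%%%%%%
\end{document}
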